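\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Curvature and the number of ends]{Ollivier curvature, Busemann functions, and the number of ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph with non-negative Ollivier curvature outside a finite set has finitely many ends of infinite measure. This is the discrete version of a theorem of Cai and of Li and Tam. Previously, Hua and M\"unch had bounded the number of non-parabolic ends. Our estimate is sharp: a graph with $N\geq 3$ ends of infinite measure has at least $N-1$ negatively curved edges. The proof constructs Busemann functions from a truncated form of M\"unch's Laplacian separation principle. An $\ell^2$ variant gives a sharp estimate for Bakry--\'Emery curvature. We also bound the number of ends in terms of the curvature and the radius of the negatively curved region. For Riemannian manifolds, this gives a dimension-free version of Cai's estimate and of the gap theorem of Cai, Colding and Yang.
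\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article is about the number of ends of a space whose Ricci curvature is non-negative outside a bounded set. We treat the following questions.
\begin{itemize}
\item Is the number of ends finite for graphs and Ollivier curvature?
\item Is it finite for graphs and Bakry--\'Emery curvature?
\item Does a small amount of negative curvature allow at most two ends, with a threshold independent of the degree or the dimension?
\end{itemize}
For ends of infinite measure, the answer is yes in all three cases. On a graph whose vertex measure is bounded away from zero, every end has infinite measure.

By the splitting theorem of Cheeger and Gromoll \cite{CG}, a complete manifold with $\Ric\geq 0$ has at most two ends. Cai \cite{Cai} and Li and Tam \cite{LT} showed that the number of ends stays finite if the curvature is non-negative only outside a compact set. Cai, Colding and Yang \cite{CCY} proved that there are still at most two ends if the negative curvature is below a threshold depending on the dimension. See \cite{HW} for weighted manifolds.

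On graphs, the two most common substitutes for Ricci curvature are Ollivier curvature \cite{Oll,LLY,MW} and Bakry--\'Emery curvature \cite{Sch,LY}. Hua and M\"unch \cite{HM1} proved that a graph with non-negative Ollivier curvature has at most two ends of infinite measure. In \cite{HM2}, they studied graphs of bounded geometry on which one of the two curvatures is non-negative outside a finite set. They showed that the bounded harmonic functions form a finite dimensional space, and deduced that there are finitely many \emph{non-parabolic} ends. Bounded harmonic functions do not detect parabolic ends, such as half-lines or planes. To our knowledge, the finiteness of the total number of ends has remained open for both curvatures.

The recent progress on volume growth does not decide this question. For unweighted graphs of bounded degree, non-negative Bakry--\'Emery curvature implies volume doubling \cite{GHH}, and non-negative Ollivier curvature implies polynomial growth \cite{BCH}, see also \cite{BHM}. These theorems assume the curvature bound everywhere. Moreover, a comb has quadratic growth and infinitely many ends.

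Cai's proof rests on the Laplacian comparison $\Delta d\leq C/d$, which makes Busemann functions subharmonic. This comparison already fails on the axes of $\mathbb Z^2$. We replace it by the Laplacian separation principle of M\"unch \cite[Theorem~5.1]{Mun}, which originates in \cite{HM1}. Given a cut set in a non-negatively curved graph, the principle provides a solution of the eikonal equation whose Laplacian is at least some constant on one side of the cut, and at most the same constant on the other side. We show that a version of it survives finitely many negatively curved edges. If the far side of the cut has infinite measure, then the constant is non-negative, and moving the cut to infinity produces a Busemann function.

\subsection{Main results for Ollivier curvature}

Let $N(G)$ be the number of ends of infinite measure of a locally finite weighted graph $G$, and let $E_-$ be the set of edges with negative Ollivier curvature. In Theorem~\ref{thm:count}, we prove
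\[
N(G)\leq \max\{2,\,1+|E_-|\}.
\]
Furthermore, if a finite set $\Omega\neq\emptyset$ of vertices meets every edge in $E_-$, then
\[
N(G)\leq|\delta\Omega|,
\]
where $\delta\Omega$ is the outer vertex boundary. No assumption is made on the degrees or the weights. Both estimates are sharp, and ends of finite measure cannot be included, see Section~\ref{sec:examples}.

Our second estimate does not count vertices or edges. Suppose that the curvature is at least $-\Lambda$, that the negatively curved edges lie in a ball of radius $a$, and that the jump rate along every edge is at least $P_0$. In Theorem~\ref{thm:radius}, we show
\[
N(G)\leq 4\left(1+\frac{2a\Lambda}{P_0}\right)^{4a+2},
\qquad\text{and}\qquad
N(G)\leq 2\quad\text{if } \Lambda a^2\leq \frac{P_0}{110}.
\]

\subsection{Main results for Bakry--\'Emery curvature and for manifolds}

Assume that the weighted degree is bounded and that $CD(0,\infty)$ holds outside a finite set $\Omega\neq\emptyset$. In Theorem~\ref{thm:BE}, we again obtain the sharp estimate $N(G)\leq|\delta\Omega|$. Thus, in the setting of \cite{HM2}, the total number of ends is finite for both curvatures.

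The proof of Theorem~\ref{thm:radius} also applies to a complete manifold $M$ with $\Ric\geq-\Lambda$ everywhere and $\Ric\geq0$ outside a ball of radius $a$. Theorem~\ref{thm:manifold} states that its number of ends satisfies
\[
N(M)\leq 4e^{4\Lambda a^2},
\qquad\text{and}\qquad
N(M)\leq2\quad\text{if }\Lambda a^2\leq\frac1{35}.
\]
In contrast to \cite{Cai,LT,CCY}, the dimension does not enter. We do not treat curvature that only tends to zero from below at infinity.

\section{Setup and notation}

A weighted graph $G=(V,w,m)$ consists of
\begin{itemize}
\item a countable set $V$ of vertices,
\item a symmetric weight $w:V^2\to[0,\infty)$ vanishing on the diagonal,
\item a measure $m:V\to(0,\infty)$.
\end{itemize}
We write $x\sim y$ if $w(x,y)>0$. All graphs are connected and locally finite, and $d$ is the combinatorial distance. We put $P(x,y):=w(x,y)/m(x)$ and
\[
\Deg(x):=\sum_yP(x,y),\qquad \Delta f(x):=\sum_yP(x,y)(f(y)-f(x)).
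\]
For $A\subset V$, let $\delta A$ be the set of vertices outside $A$ with a neighbor in $A$, and let $\cl(A):=A\cup\delta A$. We write $t_+:=\max\{t,0\}$ and $t_-:=\max\{-t,0\}$.

For finite $Z\subset V$, the set $V\setminus Z$ has finitely many connected components. The number of components of infinite measure does not decrease when $Z$ is enlarged. We denote its supremum over all finite $Z$ by $N(G)$. If $\inf m>0$, then $N(G)$ is the usual number of ends.

Let $\Lip(1)$ be the set of $1$-Lipschitz functions on $(V,d)$. As in \cite{MW}, the Ollivier curvature of an edge $x\sim y$ is
\[
\kappa(x,y):=\inf\{\Delta f(x)-\Delta f(y): f\in\Lip(1),\ f(y)-f(x)=1\}.
\]
It is symmetric in $x$ and $y$. For the normalized Laplacian, it is the curvature of \cite{LLY}. An edge is called \emph{negative} if $\kappa<0$. Let $E_-$ be the set of negative edges and $V_-$ the set of their endpoints. If $E_-$ is finite, then $\rk(E_-)$ denotes the number of edges in a spanning forest of $(V_-,E_-)$.

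Let $f\in\Lip(1)$. A path $x_0\sim x_1\sim\ldots$ is \emph{$f$-tight} if $f(x_k)=f(x_{k-1})+1$ for all $k\geq1$. Tight paths are geodesics, and an infinite one is called an \emph{$f$-ray}. By the definition of $\kappa$, every $f$-tight path satisfies
\begin{equation}\label{eq:mono}
\Delta f(x_0)\geq\Delta f(x_k)-\sum_{j=1}^k\kappa(x_{j-1},x_j)_-.
\end{equation}

We use the Borsuk--Ulam theorem in the following form. For $n\geq2$, let
\[
\Sigma_n:=\Big\{c\in\R^n:\sum_ic_i=0,\ \sum_i|c_i|=2\Big\}.
\]
This is a sphere in a normed space of dimension $n-1$. Hence, every continuous odd map $\Sigma_n\to\R^r$ with $r\leq n-2$ has a zero.

\section{Laplacian separation and Busemann functions}

The goal of this section is to attach a Busemann function to every end of infinite measure. The proof of the separation principle in \cite{Mun} needs that $f+\eps\Delta f$ is $1$-Lipschitz whenever $f$ is. This can fail on negative edges. It does not fail if $f$ is constant near them, so we apply the Laplacian to the positive part of $f$, after shifting $f$ below zero near $V_-$. Throughout this section, $E_-$ is finite.

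\subsection{A truncated separation principle}

We start with the standard Lipschitz estimate, localized to a single edge.

\begin{lemma}\label{lem:step}
Let $x\sim y$ with $\kappa(x,y)\geq0$, let $f\in\Lip(1)$, and let $\eps>0$ satisfy $\eps(\Deg(x)+\Deg(y))\leq1$. Then $h:=f+\eps\Delta f$ satisfies $|h(y)-h(x)|\leq1$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to bound $h(y)-h(x)$ from above. Put $\theta:=1-f(y)+f(x)\geq0$ and
\[
g:=\min\{f+\theta,\ f(x)+d(x,\cdot)\}\in\Lip(1).
\]
Then $f\leq g\leq f+\theta$. Also, $g(x)=f(x)$ and $g(y)=f(y)+\theta=g(x)+1$. Therefore,
\[
\Delta f(y)-\theta\Deg(y)\leq\Delta g(y)\leq\Delta g(x)\leq\Delta f(x)+\theta\Deg(x),
\]
where the middle inequality is the curvature assumption. This gives $h(y)-h(x)\leq(1-\theta)+\theta=1$.
\end{proof}

Let $V=X\,\dot\cup\,K\,\dot\cup\,Y$, where $K\neq\emptyset$ is finite and no edge joins $X$ to $Y$. For $\varphi:K\to\R$ which is $1$-Lipschitz with respect to $d$, we define
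\[
S\varphi(x):=\begin{cases}
\max_{z\in K}\,(\varphi(z)-d(x,z))&: x\in X\cup K,\\
\min_{z\in K}\,(\varphi(z)+d(x,z))&: x\in Y\cup K.
\end{cases}
\]
Both expressions equal $\varphi$ on $K$. Every edge lies in $X\cup K$ or in $Y\cup K$, so $S\varphi\in\Lip(1)$. The proof below uses a truncated version of the map $\varphi\mapsto(1+\eps\Delta)S\varphi$ studied by Li and M\"unch \cite{LM}.

\begin{theorem}\label{thm:separation}
Let $X,K,Y$ be as above, and let $Z\neq\emptyset$ be a finite set containing $\cl(V_-)$. Then there exist $C\in\R$ and $f\in\Lip(1)$ with $f=S(f|_K)$ and $\max_Zf=0$ such that the following holds.
\begin{enumerate}[(i)]
\item $\Delta(f_+)\geq C$ on $(X\cup K)\cap\{f\geq0\}$.
\item If $C\leq0$, then $f\geq0$ and $\Delta(f_+)\leq C$ on $K\cup Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $z_0\in K$. Let $L$ be the compact convex set of $1$-Lipschitz functions on $K$ vanishing at $z_0$. Only finitely many vertices lie on geodesics between points of $K$. Choose $\eps>0$ such that $2\eps\Deg\leq1$ on all of them. For $\varphi\in L$, put
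\[
f_\varphi:=S\varphi-\max_ZS\varphi,\qquad
u_\varphi:=(f_\varphi)_+,\qquad
h_\varphi:=u_\varphi+\eps\Delta u_\varphi.
\]
The function $u_\varphi$ is $1$-Lipschitz and vanishes on $\cl(V_-)$. Hence, $h_\varphi$ vanishes at both endpoints of each negative edge. On all other edges of geodesics between points of $K$, Lemma~\ref{lem:step} applies. Thus, $h_\varphi|_K$ is $1$-Lipschitz, and
\[
\varphi\mapsto h_\varphi|_K-h_\varphi(z_0)
\]
is a continuous map from $L$ to $L$. By Brouwer's theorem, it has a fixed point $\varphi$. We write $f:=f_\varphi$ and $u:=f_+$. Then, for some $C\in\R$,
\[
u+\eps\Delta u=f+\eps C\qquad\text{on }K.
\]
Let $z\in K$. If $f(z)\geq0$, this says $\Delta u(z)=C$. If $f(z)<0$, then $u(z)=0$ and $\Delta u(z)\geq0$, which forces $C>0$.

As $u$ vanishes on $V_-$, a $u$-tight path contains no negative edge. By \eqref{eq:mono}, $\Delta u$ does not increase along such a path.

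For $(i)$, let $x\in X\cup K$ with $f(x)\geq0$. There is $z\in K$ with $f(z)=f(x)+d(x,z)$. A geodesic from $x$ to $z$ is $f$-tight, and $f\geq0$ along it, so it is $u$-tight. Hence, $\Delta u(x)\geq\Delta u(z)=C$.

For $(ii)$, assume $C\leq0$. Then $f\geq0$ on $K$, and therefore on $Y$. Given $y\in K\cup Y$, there is $z\in K$ with $f(y)=f(z)+d(y,z)$. A geodesic from $z$ to $y$ is $u$-tight, so $\Delta u(y)\leq\Delta u(z)=C$.
\end{proof}

\subsection{Busemann functions of ends}

Next, we use infinite measure to determine the sign of $C$, and we let the cut set go to infinity.

\begin{theorem}\label{thm:busemann}
Let $Z\neq\emptyset$ be a finite set containing $\cl(V_-)$, and let $U$ be a component of $V\setminus Z$ with $m(U)=\infty$. Then there exists $b\in\Lip(1)$ with the following properties.
\begin{enumerate}[(a)]
\item Every vertex is the starting point of a $b$-ray.
\item $b\leq-d(\cdot,Z)$ on $V\setminus U$.
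\item Every $b$-ray $x_0\sim x_1\sim\ldots$ satisfies
\[
\Delta b(x_0)\geq-\sum_{k\geq1}\kappa(x_{k-1},x_k)_-.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For an integer $R\geq1$, let
\[
K:=\{x\in U:d(x,Z)=R\},\qquad Y:=\{x\in U:d(x,Z)>R\},
\]
and $X:=V\setminus(K\cup Y)$. Then $K$ is finite and non-empty, no edge joins $X$ to $Y$, and $m(Y)=\infty$. Let $f=f_R$ and $C$ be given by Theorem~\ref{thm:separation}.

We claim that $C\geq0$. Suppose not. Then $f=f_+$ on $K\cup Y$, and on $Y$ we have $\Delta f\leq C$ and $f\geq d(\cdot,K)$. The sets $W_t:=Y\cap\{f<t\}$ are finite and exhaust $Y$. An edge leaving $W_t$ ends either in $K$ or in $\{f\geq t\}$. Hence,
\begin{align*}
C\,m(W_t)\geq\sum_{x\in W_t}m(x)\Delta f(x)
&=\sum_{x\in W_t,\ y\notin W_t}w(x,y)(f(y)-f(x))\\
&\geq-\sum_{y\in K}m(y)\Deg(y).
\end{align*}
The left-hand side tends to $-\infty$ as $t\to\infty$. This proves the claim.

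By Theorem~\ref{thm:separation}$(i)$, we get $\Delta(f_+)\geq0$ on $X\cap\{f\geq0\}$. The same inequality is trivial where $f<0$, so it holds on all of $X$.

Every $x\in X$ is joined to $K$ by an $f$-tight path. In particular, $x$ has a neighbor $y$ with $f(y)=f(x)+1$. If $x\notin U$, then the path meets $Z$, where $f\leq0$. This gives $f(x)\leq-d(x,Z)$.

As $\max_Zf_R=0$, a subsequence of $(f_R)$ converges pointwise to some $b\in\Lip(1)$. Each vertex belongs to $X$ for all large $R$. By local finiteness, the limit satisfies $(a)$, $(b)$, and $\Delta(b_+)\geq0$ on $V$.

Finally, let $(x_k)$ be a $b$-ray. For large $k$, we have $b(x_k)\geq1$, so $b=b_+$ at $x_k$ and at its neighbors. Thus $\Delta b(x_k)\geq0$, and $(c)$ follows from \eqref{eq:mono}.
\end{proof}

\section{Ollivier curvature and the number of ends}

In this section, we compare the Busemann functions of different ends. We assume that $E_-$ is finite and that $n$ is an integer with $2\leq n\leq N(G)$. We fix a finite set $Z\supset\cl(V_-)$ such that $V\setminus Z$ has distinct components $U_1,\ldots,U_n$ of infinite measure. Let $b_1,\ldots,b_n$ be the corresponding functions from Theorem~\ref{thm:busemann}.

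\subsection{A maximum principle for two ends}

The following lemma is a discrete form of the argument behind the splitting theorem \cite{CG,EH} and its localization by Cai \cite{Cai}.

\begin{lemma}\label{lem:pair}
For $i\neq j$, the function $b_i+b_j$ attains its supremum. Let $D_{ij}$ be the set of its maximizers. Suppose that $b_i(x)=b_i(y)$ for every negative edge $x\sim y$ with $x,y\in D_{ij}$. Then $D_{ij}=V$ and $n=2$.
\end{lemma}

\begin{proof}
Write $s:=b_i+b_j$. As both summands are $1$-Lipschitz, $s$ does not decrease along $b_i$-rays or along $b_j$-rays. Let $x\in V$. We may assume $x\notin U_i$, as otherwise we can exchange $i$ and $j$. By Theorem~\ref{thm:busemann}$(b)$, a $b_i$-ray from $x$ eventually lies in $U_i$, so it meets $Z$. Hence, $s(x)\leq\max_Zs$, and the supremum is attained.

Rays of $b_i$ and of $b_j$ starting in $D_{ij}$ stay in $D_{ij}$. On a negative edge inside $D_{ij}$, both $b_i$ and $s$ are constant, and so is $b_j$. Thus, these rays contain no negative edge. Theorem~\ref{thm:busemann}$(c)$ gives $\Delta s\geq0$ on $D_{ij}$. Therefore, $D_{ij}$ contains all neighbors of its vertices, and $D_{ij}=V$.

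On a third component $U_k$, we would have $s\leq-2d(\cdot,Z)$. This is impossible, since $s$ is constant and $U_k$ is unbounded.
\end{proof}

\subsection{Counting negative edges}

To apply Lemma~\ref{lem:pair}, we need two ends which look alike from the negative edges. For the first estimate below, we find them as in the proof of the topological Radon theorem \cite{BB}.

\begin{theorem}\label{thm:count}
Let $G$ be a weighted graph with finitely many negative edges. Then,
\[
N(G)\leq\max\{2,\,1+\rk(E_-)\}\leq\max\{2,\,1+|E_-|\}.
\]
Moreover, if a finite set $\Omega\neq\emptyset$ contains at least one endpoint of every negative edge, then
\[
N(G)\leq|\delta\Omega|.
\]
\end{theorem}

\begin{proof}
Let $r:=\rk(E_-)$, and suppose that $n\geq\max\{3,r+2\}$. Let $x_1\sim y_1,\ldots,x_r\sim y_r$ be the edges of a spanning forest of $(V_-,E_-)$. For $c\in\Sigma_n$, we define
\[
g_c:=\log\max_i\big((c_i)_+e^{b_i}\big)=\max_{i:\,c_i>0}(b_i+\log c_i).
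\]
At each vertex, $g_c$ depends continuously on $c$. Thus,
\[
c\mapsto\big((g_c-g_{-c})(y_k)-(g_c-g_{-c})(x_k)\big)_{k=1}^r
\]
is a continuous odd map $\Sigma_n\to\R^r$. Let $c$ be a zero of it. Then $g_c-g_{-c}$ is constant along the edges of the forest, and hence along every negative edge.

We have
\[
g_c+g_{-c}=\max_{c_i>0>c_j}\big(b_i+b_j+\log c_i+\log|c_j|\big).
\]
Choose $i,j$ with $c_i>0>c_j$ for which the function in brackets has the largest maximum. On $D_{ij}$, this function equals the maximum of $g_c+g_{-c}$. Therefore,
\[
g_c=b_i+\log c_i\quad\text{and}\quad g_{-c}=b_j+\log|c_j|\qquad\text{on }D_{ij}.
\]
It follows that $b_i-b_j$ is constant along each negative edge inside $D_{ij}$. As $b_i+b_j$ is constant there too, so is $b_i$. Lemma~\ref{lem:pair} gives $n=2$, a contradiction. This proves the first estimate.

For the second estimate, we may assume that $V$ is infinite, so $\delta\Omega\neq\emptyset$. Suppose that $n>|\delta\Omega|$. Let $z_i$ maximize $b_i$ on $\cl(\Omega)$. By Theorem~\ref{thm:busemann}$(a)$, we have $b_i\leq b_i(z_i)-1$ on $\Omega$, and in particular $z_i\in\delta\Omega$. Hence, $z_i=z_j$ for some $i\neq j$. Then $b_i+b_j$ is larger at $z_i$ than anywhere in $\Omega$, so $D_{ij}\cap\Omega=\emptyset$. Thus, no negative edge lies inside $D_{ij}$. Lemma~\ref{lem:pair} gives $D_{ij}=V$, which contradicts $\Omega\neq\emptyset$.
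\end{proof}

For $E_-=\emptyset$, we recover the bound of two ends from \cite{HM1}.

\subsection{A degree-free estimate and a gap theorem}

So far, we have applied the Laplacian only to the Busemann functions themselves. As in \cite[Section~5.2]{Mun}, more can be gained by composing a solution of the eikonal equation with a nonlinear function. We use the exponential function and sum over all ends.

\begin{theorem}\label{thm:radius}
Let $G$ be a weighted graph with $P_0:=\inf_{x\sim y}P(x,y)>0$. Let $o\in V$, $a\geq1$ and $\Lambda>0$. Assume that $\kappa\geq-\Lambda$, and that $d(o,x)\leq a$ for all $x\in V_-$. If $N:=N(G)\geq2$, then
\[
\frac{N}{2\sqrt{N-1}}\leq\left(1+\frac{2a\Lambda}{P_0}\right)^{2a+1}.
\]
In particular, $N\leq4(1+2a\Lambda/P_0)^{4a+2}$, and $N\leq2$ if $\Lambda a^2\leq P_0/110$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:count}, $N$ is finite. The case $N=2$ is trivial, so let $n=N\geq3$. We add constants to the functions $b_i$ so that $b_i(o)=-a$. Then $b_i\leq0$ on $V_-$. By Lemma~\ref{lem:pair}, each $D_{ij}$ meets $V_-$. Hence,
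\begin{equation}\label{eq:pairs}
b_i+b_j\leq0\quad\text{on }V\qquad\text{for all }i\neq j.
\end{equation}

A ray is a geodesic, so it contains at most $2a$ negative edges. By Theorem~\ref{thm:busemann}$(c)$, we have $\Delta b_i\geq-\eta$ with $\eta:=2a\Lambda$. Define $\beta>0$ by $e^{\beta/2}=1+\eta/P_0$. Since $e^\beta-1>\beta e^{\beta/2}$, we get
\[
P_0(e^\beta-1-\beta)>\beta\eta.
\]
Now, $e^t-1-t\geq0$ for all $t$, and every vertex has a neighbor at which $b_i$ is larger by one. Therefore,
\[
e^{-\beta b_i}\Delta e^{\beta b_i}\geq\beta\Delta b_i+P_0(e^\beta-1-\beta)>0.
\]
Thus, $F:=\sum_ie^{\beta b_i}$ satisfies $\Delta F>0$ everywhere.

Define $\tau>0$ by $e^{\beta\tau}=\sqrt{N-1}$, and let
\[
W:=\Big\{\max_ib_i<\tau-\tfrac12\Big\}.
\]
Then $o\in W$. At a vertex of $\delta W$, the number $t:=\max_ib_i$ satisfies $|t-\tau|\leq\frac12$. By \eqref{eq:pairs}, at this vertex
\[
F\leq e^{\beta t}+(N-1)e^{-\beta t}=2\sqrt{N-1}\cosh(\beta(t-\tau))\leq 2\sqrt{N-1}\,e^{\beta/2}=:A.
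\]
Every vertex lies in at most one $U_i$. So Theorem~\ref{thm:busemann}$(b)$ shows that $F(x)\leq\sqrt{N-1}+o(1)$ as $x\to\infty$ within $W$.

If $F(o)>A$, then $F$ would attain its supremum over $\cl(W)$ at a vertex of $W$, contradicting $\Delta F>0$. Hence, $Ne^{-\beta a}=F(o)\leq A$, which is the claimed inequality.

The two consequences follow from $N/(2\sqrt{N-1})\geq\sqrt N/2$, and from
\[
(2a+1)\frac{2a\Lambda}{P_0}\leq\frac{6\Lambda a^2}{P_0},\qquad
\frac6{110}<\log\frac3{2\sqrt2}.\qedhere
\]
\end{proof}

\subsection{Examples}\label{sec:examples}

On a tree, the infimum defining $\kappa(x,y)$ is attained when $f$ decreases from $x$ to all its other neighbors and increases from $y$ to all its other neighbors. This gives
\[
\kappa(x,y)=2P(x,y)+2P(y,x)-\Deg(x)-\Deg(y).
\]

First, glue $n\geq3$ half-lines at a vertex $o$, with $m=1$ and unit edge weights. Every edge not containing $o$ has curvature zero. For $\Omega=\{o\}$, we have $N(G)=n=|\delta\Omega|$.

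Second, change the weights of all edges of one half-line to $n-1$. Then the first edge of this half-line has curvature zero, and the other $n-1$ edges at $o$ have curvature $4-2n<0$. Thus $N(G)=n=1+|E_-|$, and both estimates in Theorem~\ref{thm:count} are sharp.

Third, consider the rooted binary tree. Let a vertex at depth $k$ jump to each child at rate $2^{-k}$, and to its parent at rate $2-2^{1-k}$. These rates are reversible with respect to a finite measure $m$. We have $\Deg=2$ at every vertex and $\kappa=0$ on every edge, while there are uncountably many ends. So ends of finite measure cannot be counted.

\section{Bakry--\'Emery curvature and the number of ends}

We put
\[
\Gamma(f,g)(x):=\frac12\sum_yP(x,y)(f(y)-f(x))(g(y)-g(x))
\]
and $\Gamma f:=\Gamma(f,f)$. The condition $CD(0,\infty)$ at $x$ means
\[
\Delta\Gamma f(x)\geq2\Gamma(f,\Delta f)(x)\qquad\text{for all }f\in\R^V.
\]
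The set $\{\Gamma f\leq1\}$ is in general not closed under maxima and minima, so the operator $S$ is not available. We keep the other half of the separation principle: we solve an optimization problem under a gradient constraint, and compare the optimizer $f$ with $f+\eps\Delta f$. Throughout this section, we assume $D:=\sup\Deg<\infty$.

\subsection{An $\ell^2$ variant of Laplacian separation}

Let $\cE(f,g):=\sum_xm(x)\Gamma(f,g)(x)$. The functions with $\cE(f,f)<\infty$, taken modulo constants, form a Hilbert space $\mathcal H$. The maps $f\mapsto f(x)-f(y)$ are continuous on $\mathcal H$. Hence,
\[
\mathcal K:=\{f\in\mathcal H:\Gamma f\leq1\}
\]
is closed, convex and symmetric. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $\ell^2(m)$. We have $(\Delta f)^2\leq2D\,\Gamma f$ and $\cE(h,h)\leq2D\|h\|^2$. Thus, for $f\in\mathcal H$,
\[
\Delta f\in\ell^2(m)\qquad\text{and}\qquad\cE(f,h)=-\langle\Delta f,h\rangle\quad\text{for all }h\in\ell^2(m).
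\]

Let $\sigma$ be finitely supported with $\langle\sigma,1\rangle=0$. We denote by $f_\sigma$ the unique minimizer of $\frac12\cE(f,f)-\langle\sigma,f\rangle$ on $\mathcal K$. It is the projection onto $\mathcal K$ of the vector representing $\langle\sigma,\cdot\rangle$. So $\sigma\mapsto f_\sigma$ is odd, it is continuous on finite dimensional spaces, and
\begin{equation}\label{eq:VI}
\cE(f_\sigma,g-f_\sigma)\geq\langle\sigma,g-f_\sigma\rangle\qquad\text{for all }g\in\mathcal K.
\end{equation}
Estimates of the following type for gradient constraints go back to Brezis and Stampacchia \cite{BS}.

\begin{lemma}\label{lem:l2}
Assume that $CD(0,\infty)$ holds outside $\Omega$, and that $\Gamma f_\sigma=0$ on $\Omega$. Then $\|\Delta f_\sigma\|\leq\|\sigma\|$.
\end{lemma}

\begin{proof}
Write $f:=f_\sigma$. From $|\Delta f|\leq\sqrt{2D}$, we get $\Gamma(\Delta f)\leq4D^2$. Outside $\Omega$,
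\[
2\Gamma(f,\Delta f)\leq\Delta\Gamma f\leq D(1-\Gamma f).
\]
On $\Omega$, we have $\Gamma(f,\Delta f)=0$. Hence, for $0<\eps\leq1/D$,
\[
\Gamma(f+\eps\Delta f)\leq\Gamma f+\eps D(1-\Gamma f)+4D^2\eps^2\leq1+4D^2\eps^2.
\]
Thus, $g:=(f+\eps\Delta f)/(1+2D^2\eps^2)$ belongs to $\mathcal K$. We insert $g$ into \eqref{eq:VI}, divide by $\eps$, and let $\eps\to0$. This yields $-\|\Delta f\|^2\geq\langle\sigma,\Delta f\rangle$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Counting ends}

On ends of infinite measure, we can place sources of fixed total mass and arbitrarily small $\ell^2$ norm. The Borsuk--Ulam theorem lets us combine them so that $f_\sigma$ is constant near $\Omega$.

\begin{theorem}\label{thm:BE}
Let $G$ be a weighted graph with $\sup\Deg<\infty$. Assume that $CD(0,\infty)$ holds outside a finite set $\Omega\neq\emptyset$. Then,
\[
N(G)\leq|\delta\Omega|.
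\]
\end{theorem}

\begin{proof}
Suppose not. Then $V$ is infinite and $n:=|\delta\Omega|+1\geq2$. Choose a finite set $Z\supset\cl(\Omega)$ such that $V\setminus Z$ has distinct components $U_1,\ldots,U_n$ of infinite measure. Each $\Gamma1_{U_i}$ is supported in $\cl(Z)$, so
\[
T:=\sum_{i=1}^n\sum_xm(x)\sqrt{\Gamma1_{U_i}(x)}\in(0,\infty).
\]
Given $R>0$, choose finite sets $A_i\subset U_i$ with $m(A_i)\geq R$. For $c\in\Sigma_n$, put
\[
\sigma_c:=T\sum_ic_i\frac{1_{A_i}}{m(A_i)}.
\]
Then $\langle\sigma_c,1\rangle=0$ and $\|\sigma_c\|^2\leq2T^2/R$.

The functions on $\delta\Omega$ modulo constants form a space of dimension $n-2$. By the Borsuk--Ulam theorem, there is $c\in\Sigma_n$ for which $f_R:=f_{\sigma_c}$ is constant on $\delta\Omega$. We normalize this constant to be zero. Replacing $f_R$ by zero on $\Omega$ does not increase $|f_R(x)-f_R(y)|$ on any edge, and it does not change $\langle\sigma_c,f_R\rangle$. By uniqueness of the minimizer, $f_R=0$ on $\cl(\Omega)$. Lemma~\ref{lem:l2} now gives
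\[
\|\Delta f_R\|^2\leq2T^2/R.
\]

We claim that $\max_{\cl(Z)}\Gamma f_R=1$. Otherwise, $f_R\pm\eps1_{U_i}\in\mathcal K$ for all $i$ and small $\eps>0$. Then \eqref{eq:VI} gives $\cE(f_R,1_{U_i})=Tc_i$. As $\Gamma f_R\leq1$, this leads to the contradiction
\[
2T=\sum_i|\cE(f_R,1_{U_i})|\leq T.
\]

The functions $f_R$ vanish on $\cl(\Omega)$ and satisfy $\Gamma f_R\leq1$, so they are bounded at each vertex. Along a sequence $R\to\infty$, they converge pointwise to a function $f$ with
\[
\Delta f=0,\qquad\Gamma f\leq1,\qquad\max_{\cl(Z)}\Gamma f=1,\qquad\Gamma f=0\text{ on }\Omega.
\]
The set $\{\Gamma f=1\}$ is non-empty and disjoint from $\Omega$. On this set, $\Delta\Gamma f\geq2\Gamma(f,\Delta f)=0$. Hence, it contains all neighbors of its vertices, and it equals $V$. This contradicts $\Omega\neq\emptyset$.
\end{proof}

The first example of Section~\ref{sec:examples} shows that the estimate is sharp. Indeed, at vertices outside $\Omega:=\cl(\{o\})$, the condition $CD(0,\infty)$ is the same as on $\mathbb Z$, where it holds. Moreover, $|\delta\Omega|=n$.

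\section{Ricci curvature and ends of manifolds}

On a Riemannian manifold, the classical Busemann functions have the properties listed in Theorem~\ref{thm:busemann}. We can therefore repeat the proof of Theorem~\ref{thm:radius}.

\begin{theorem}\label{thm:manifold}
Let $M$ be a complete connected Riemannian manifold without boundary. Let $o\in M$, $a>0$ and $\Lambda\geq0$. Assume that $\Ric\geq-\Lambda$ on $M$, and that $\Ric\geq0$ outside $B:=\overline{B(o,a)}$. If $M$ has at least $N\geq2$ ends, then
\[
\frac N{2\sqrt{N-1}}\leq e^{2\Lambda a^2}.
\]
In particular, $M$ has at most $4e^{4\Lambda a^2}$ ends, and at most two ends if $\Lambda a^2\leq1/35$.
\end{theorem}

\begin{proof}
Choose a closed ball $Z\supset B$ around $o$ such that $M\setminus Z$ has distinct unbounded components $U_1,\ldots,U_N$. Let $\gamma_i$ be a ray from $o$ which eventually lies in $U_i$, and put
\[
b_i:=\lim_{t\to\infty}\big(t-d(\cdot,\gamma_i(t))\big)-a.
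\]
Then $b_i$ is $1$-Lipschitz, $b_i(o)=-a$, and $b_i\leq\max_Zb_i-d(\cdot,Z)$ outside $U_i$. From every $x\in M$, there starts an asymptotic ray $\xi$ with $b_i(\xi(t))=b_i(x)+t$.

For $t>0$, the function $b_i(x)+t-d(\cdot,\xi(t))$ touches $b_i$ from below at $x$. It is smooth near $x$, and its gradient has length one. By the second variation formula, its Laplacian at $x$ is at least
\[
-\frac{\dim M-1}t+\int_0^t\Big(1-\frac ut\Big)^2\Ric(\xi'(u),\xi'(u))\,du.
\]
A ray spends time at most $2a$ in $B$. Thus, in the sense of barriers, $\Delta b_i\geq-2a\Lambda$ on $M$, and $\Delta b_i(x)\geq0$ if $\xi$ avoids $B$.

Next, we show that $s:=b_i+b_j\leq0$ for $i\neq j$. This step is Cai's argument \cite{Cai}. As in Lemma~\ref{lem:pair}, $s$ does not decrease along the asymptotic rays of $b_i$ and $b_j$, and it attains its supremum on $Z$. The open set $\{s>0\}$ is disjoint from $B$, and asymptotic rays starting in it stay in it. Hence, $\Delta s\geq0$ on $\{s>0\}$ in the sense of barriers. If $\max s>0$, then Calabi's maximum principle \cite{Cal,EH} shows that the set of maximizers is open. It is also closed, so it equals $M$. This contradicts $s(o)<0$.

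Let $\beta>2a\Lambda$ and $F:=\sum_ie^{\beta b_i}$. The above barriers show that, at every point, $F$ is touched from below by a smooth function with positive Laplacian. Thus, $F$ has no local maximum.

Define $\tau\geq0$ by $e^{\beta\tau}=\sqrt{N-1}$, and let $W:=\{\max_ib_i<\tau\}$, so that $o\in W$. On $\partial W$,
\[
F\leq e^{\beta\tau}+(N-1)e^{-\beta\tau}=2\sqrt{N-1}.
\]
Moreover, $F(x)\leq\sqrt{N-1}+o(1)$ as $x\to\infty$ within $W$. Therefore,
\[
Ne^{-\beta a}=F(o)\leq2\sqrt{N-1}.
\]
Letting $\beta\to2a\Lambda$ proves the inequality. The last assertion follows from $2/35<\log(3/(2\sqrt2))$.
\end{proof}

\begin{remark}
In the normalization $\Ric\geq-(\dim M-1)\lambda^2$ of \cite{CCY}, there are at most two ends whenever $\lambda a\leq(35(\dim M-1))^{-1/2}$. This has the optimal order in the dimension, as one sees from the product of a small flat torus with a fixed surface having three cylindrical ends. For fixed dimension and large $\Lambda a^2$, the estimate of \cite{Cai} is better than ours.
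\end{remark}

\begin{thebibliography}{99}

\bibitem{BCH} S.~Bai, H.~Cheng and B.~Hua, \emph{Bounded-degree graphs with nonnegative Ollivier--Ricci curvature have polynomial volume growth}, arXiv:2612.08697 (2026).

\bibitem{BB} E.~G.~Bajm\'oczy and I.~B\'ar\'any, \emph{On a common generalization of Borsuk's and Radon's theorem}, Acta Math. Acad. Sci. Hungar. 34 (1979), 347--350.

\bibitem{BHM} C.~Brena, T.~Hutchcroft and F.~M\"unch, \emph{Transitive graphs of non-negative Ollivier--Ricci curvature have polynomial growth}, arXiv:2512.03968v2 (2026).

\bibitem{BS} H.~Brezis and G.~Stampacchia, \emph{Sur la r\'egularit\'e de la solution d'in\'equations elliptiques}, Bull. Soc. Math. France 96 (1968), 153--180.

\bibitem{Cai} M.~Cai, \emph{Ends of Riemannian manifolds with nonnegative Ricci curvature outside a compact set}, Bull. Amer. Math. Soc. 24 (1991), 371--377.

\bibitem{CCY} M.~Cai, T.~H.~Colding and D.~Yang, \emph{A gap theorem for ends of complete manifolds}, Proc. Amer. Math. Soc. 123 (1995), 247--250.

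\bibitem{Cal} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. 25 (1958), 45--56.

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971), 119--128.

\bibitem{EH} J.~Eschenburg and E.~Heintze, \emph{An elementary proof of the Cheeger--Gromoll splitting theorem}, Ann. Global Anal. Geom. 2 (1984), 141--151.

\bibitem{GHH} Q.~Guo, X.~Huang and Y.~C.~Huang, \emph{Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522 (2026).

\bibitem{HM1} B.~Hua and F.~M\"unch, \emph{Every salami has two ends}, arXiv preprint (2021).

\bibitem{HM2} B.~Hua and F.~M\"unch, \emph{Graphs with nonnegative curvature outside a finite subset, harmonic functions, and number of ends}, J. Lond. Math. Soc. (2024).

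\bibitem{HW} B.~Hua and J.-Y.~Wu, \emph{Gap theorems for ends of smooth metric measure spaces}, Proc. Amer. Math. Soc. 150 (2022).

\bibitem{LT} P.~Li and L.-F.~Tam, \emph{Harmonic functions and the structure of complete manifolds}, J. Differential Geom. 35 (1992), 359--383.

\bibitem{LM} R.~Li and F.~M\"unch, \emph{The convergence and uniqueness of a discrete-time nonlinear Markov chain}, arXiv:2407.00314 (2024).

\bibitem{LLY} Y.~Lin, L.~Lu and S.-T.~Yau, \emph{Ricci curvature of graphs}, Tohoku Math. J. 63 (2011), 605--627.

\bibitem{LY} Y.~Lin and S.-T.~Yau, \emph{Ricci curvature and eigenvalue estimate on locally finite graphs}, Math. Res. Lett. 17 (2010), 343--356.

\bibitem{Mun} F.~M\"unch, \emph{Ollivier curvature, isoperimetry, concentration, and log-Sobolev inequality}, arXiv:2309.06493 (2023).

\bibitem{MW} F.~M\"unch and R.~K.~Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. 356 (2019), 106759.

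\bibitem{Oll} Y.~Ollivier, \emph{Ricci curvature of Markov chains on metric spaces}, J. Funct. Anal. 256 (2009), 810--864.

\bibitem{Sch} M.~Schmuckenschl\"ager, \emph{Curvature of nonlocal Markov generators}, in: Convex Geometric Analysis, MSRI Publ. 34, Cambridge Univ. Press, 1999, 189--197.

\end{thebibliography}

\end{document}
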